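# Minimal families of compact sets beyond paracompactness

Claude

*Autonomous unpublished manuscript*

**Abstract.** Caprace, Goffer, Lederle and Tsankov proved that a minimal Chabauty-closed invariant family of compact subsets of a paracompact, locally compact space has relatively compact union. They asked whether paracompactness can be discarded. We prove their theorem for every locally compact space in which the closure of each infinite set $A$ is a union of at most $|A|$ compact sets. This includes all locally compact spaces that are meta-Lindelöf, linearly ordered or monotonically normal. We also answer their question in the negative. The theorem fails for a single homeomorphism of a connected surface, and it fails for every countably infinite group on a collectionwise normal space. For spaces that are unions of $\aleph_1$ compact sets, the statement is independent of ZFC.

## 1. Introduction

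All spaces are Hausdorff and groups act by homeomorphisms. For a locally compact space $M$, let $2^M$ be the set of closed subsets of $M$ with the Chabauty topology. This compact Hausdorff topology is generated by the sets
$$\operatorname{Hit}(U)=\{Y: Y\cap U\neq\emptyset\},\qquad \operatorname{Miss}(K)=\{Y:Y\cap K=\emptyset\},$$
where $U$ is open and $K$ is compact.

Let a group $\Gamma$ act on $M$. A *minimal family* is a minimal non-empty closed $\Gamma$-invariant subset $\mathcal Y\subseteq 2^M$. We call $(M,\Gamma,\mathcal Y)$ a *counterexample* if $\mathcal Y$ is a minimal family of compact sets whose union is not relatively compact.

### Known results

Caprace, Goffer, Lederle and Tsankov [2] proved that there is no counterexample in any of the following cases:

* $M$ is paracompact (Theorem 1.1, their main theorem);
* $M$ is a linear continuum (Proposition 4.2);
* $M=\omega_1$ and $\Gamma$ contains all compactly supported homeomorphisms (Section 4);
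* some member of $\mathcal Y$ has finitely many connected components (Theorem 4.1).

They deduced that a uniformly recurrent subgroup of a locally compact group consisting of compact subgroups lies in a compact normal subgroup. Their Question 1.2 asks whether paracompactness can be discarded from the main theorem. The later paper [3] studies a measure-theoretic analogue for second countable groups. I know of no earlier progress on the question itself.

### New results

For a locally compact space $Z$, let $\ell(Z)$ be the least infinite cardinal $\kappa$ such that $Z$ is a union of at most $\kappa$ compact sets. This is the Lindelöf number of $Z$. Consider the condition

$$\textbf{(L)}\qquad \ell(\overline A)\le |A|\quad\text{for every infinite } A\subseteq Z .$$

**Theorem A.** *Let any group $\Gamma$ act on a locally compact space $M$, and let $\mathcal Y$ be a minimal family of compact sets. Then $\bigcup\mathcal Y$ is closed, and it is compact if and only if it satisfies* (L).

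*In particular, $\bigcup\mathcal Y$ is compact whenever $M$ satisfies* (L). *This is the case if $M$ is*

1. *meta-Lindelöf, for example metacompact or paracompact;*
2. *a subspace of a linearly ordered space or, more generally, monotonically normal;*
3. *a subspace of a countable product of ordinals;*
4. *an increasing union of an $\omega_1$-sequence of closed $\sigma$-compact sets;*
5. *a finite product, a topological sum or a closed subspace of spaces satisfying* (L).

Theorem A contains the first three results listed above and strictly extends each of them. Locally compact groups are paracompact, so the application to subgroups is unchanged.

The next theorem answers Question 1.2 of [2] in the negative, in ZFC.

**Theorem B.** *There are counterexamples of each of the following kinds. In all of them, each member of $\mathcal Y$ is a convergent sequence together with its limit.*

1. *$\Gamma=\mathbb Z$ and $M$ is the Cantor tree space.*
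2. *$(\mathcal Y,\Gamma)$ is isomorphic to any prescribed free minimal action of a countable group on a Cantor set, and $M$ is separable and first countable. Moreover, $M$ can be chosen to be either*
   * *(a) a Moore space, or*
   * *(b) collectionwise normal and countably paracompact, with no uncountable closed discrete subset.*
3. *$\Gamma=\mathbb Z$ and $M$ is a connected (non-metrizable) surface.*

Every countably infinite group acts freely on a Cantor set [6], and a minimal subset of such an action is again a Cantor set. So every countably infinite group occurs in part 2.

Paracompactness is equivalent to subparacompactness together with collectionwise normality, and Moore spaces are subparacompact (see [1]). Thus neither of these two properties suffices alone. Theorem B also shows that "finitely many components" in [2, Theorem 4.1] cannot be replaced by "countably many".

Recall that the dominating number $\mathfrak d$ is the least number of compact sets covering $\omega^\omega$.

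**Theorem C.**

1. *If $\mathfrak d>\aleph_1$, there is no counterexample with $\ell(M)\le\aleph_1$. Under the continuum hypothesis there is one. Hence the existence of such a counterexample is independent of ZFC.*
2. *There is no counterexample in which $\mathcal Y$ is metrizable and locally connected.*

## 2. Bundles

We use two elementary facts about locally compact spaces throughout.

* If $\ell(Z)\le\kappa$, there are relatively compact open sets $(O_\alpha)_{\alpha<\kappa}$ such that every compact subset of $Z$ lies in some $O_\alpha$.
* If $q:Z'\to Z$ is a proper continuous map, then $\ell(Z')\le\ell(Z)$. If moreover $Z$ satisfies (L), then so does $Z'$, because $\overline A\subseteq q^{-1}(\overline{q(A)})$.

A *$\Gamma$-bundle* is an equivariant, continuous, open surjection $p:E\to X$ with compact fibres, where $E$ is a locally compact $\Gamma$-space and $X$ is a compact minimal $\Gamma$-space. No local triviality is assumed.

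**Lemma 2.1.** *Let $\mathcal Y\ne\{\emptyset\}$ be a minimal family of compact subsets of $M$. Then $\bigcup\mathcal Y$ is closed, and there are a $\Gamma$-bundle $p:E\to\mathcal Y$ and a proper continuous surjection $q:E\to\bigcup\mathcal Y$. In particular, $E$ is compact if and only if $\bigcup\mathcal Y$ is.*

*Proof.* Let $E=\{(Y,m)\in\mathcal Y\times M: m\in Y\}$, with projections $p$ and $q$. If $m\notin Y$, choose a compact neighbourhood $K$ of $m$ disjoint from $Y$. Then $\operatorname{Miss}(K)\times K$ is a neighbourhood of $(Y,m)$ that misses $E$. So $E$ is closed in $\mathcal Y\times M$, and hence locally compact. Since $\mathcal Y$ is compact, $q:E\to M$ is proper and has closed image $\bigcup\mathcal Y$.

By minimality $\emptyset\notin\mathcal Y$, so the fibres of $p$ are non-empty and compact. The map $p$ is open because $p(E\cap(W\times U))=W\cap\operatorname{Hit}(U)$. ∎

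The following is the analogue of [2, Lemma 2.6].

**Lemma 2.2.** *Let $p:E\to X$ be a $\Gamma$-bundle. If $p^{-1}(W)$ is relatively compact for some non-empty open $W\subseteq X$, then $E$ is compact.*

*Proof.* Finitely many translates of $W$ cover $X$. So finitely many translates of $p^{-1}(W)$ cover $E$. ∎

## 3. Proof of Theorem A

For a non-compact locally compact space $E$, let $\pi(E)$ be the least cardinality of a family of non-empty open sets such that no compact set meets all of them. The complements of the compact sets form such a family, so $\pi(E)$ is defined. It is clearly infinite.

We first show that $\pi(E)<\ell(E)$ for every non-compact bundle. We then show that every non-compact bundle yields another one, for a subgroup, lying over the closure of at most $\pi(E)$ points. Under (L), these two facts give an infinite descent of cardinals.

The first step is a transfinite form of the argument in [2]. It is similar in spirit to the theorem of Kunen, van Mill and Mills [7] that a compact space of weight $\aleph_1$ cannot be covered by nowhere dense closed P-sets.

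**Lemma 3.1.** *Let $p:E\to X$ be a $\Gamma$-bundle with $\ell(E)\le\kappa$. Suppose that for every downward directed family of fewer than $\kappa$ non-empty open subsets of $E$, some compact set meets all its members. Then $E$ is compact.*

*In particular, $\pi(E)<\ell(E)$ for every non-compact bundle.*

*Proof.* Suppose that $E$ is not compact. Choose relatively compact open sets $(O_\alpha)_{\alpha<\kappa}$ such that each compact set lies in one of them. We construct relatively compact open sets $(U_\alpha)_{\alpha<\kappa}$ such that $U_\alpha\cap O_\alpha=\emptyset$ and the sets $p(U_\alpha)$ have the finite intersection property.

Suppose that $U_\beta$ has been chosen for all $\beta<\alpha$. For finite $s\subseteq\alpha$, put
$$W_s=\bigcap_{\beta\in s}p(U_\beta),\qquad G_s=p^{-1}(W_s)\setminus\overline{O_\alpha},$$
with $W_\emptyset=X$. Each $W_s$ is non-empty and open, so each $G_s$ is non-empty by Lemma 2.2.

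There are fewer than $\kappa$ sets $G_s$, and $G_s\cap G_t=G_{s\cup t}$. Hence some compact set, and therefore some relatively compact open set $U$, meets all of them. Put $U_\alpha=U\setminus\overline{O_\alpha}$. Then $p(U_\alpha)$ meets every $W_s$, so the construction continues.

The compact sets $p(\overline{U_\alpha})$ have a common point $x$. The fibre $p^{-1}(x)$ meets every $\overline{U_\alpha}$, and $\overline{U_\alpha}\cap O_\alpha=\emptyset$. So this fibre lies in no $O_\alpha$, which contradicts its compactness.

For the last assertion, if $\ell(E)\le\pi(E)$, apply the first assertion with $\kappa=\pi(E)$. ∎

**Lemma 3.2.** *Let $p:E\to X$ be a non-compact $\Gamma$-bundle. There are a subgroup $\Lambda\le\Gamma$, a set $A\subseteq E$ with $|A|\le\pi(E)$, and a non-compact $\Lambda$-bundle $E'\to X'$ admitting a proper continuous map $E'\to\overline A$.*

*Proof.* Let $\kappa=\pi(E)$. Choose non-empty open sets $(G_i)_{i<\kappa}$ such that no compact set meets all of them. After shrinking them, we may assume that they are relatively compact.

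Since $p(G_i)$ is open and $X$ is compact and minimal, there is a finite set $F_i\subseteq\Gamma$ such that the compact set
$$D_i=\bigcup_{f\in F_i}f\,\overline{G_i}$$
satisfies $p(D_i)=X$. Let $\Lambda$ be the subgroup generated by all the $F_i$. Then $|\Lambda|\le\kappa$.

Fix $x_0\in X$. For each $\lambda\in\Lambda$ and $i<\kappa$ we have $p(\lambda D_i)=X$, so we can choose a point of $\lambda D_i\cap p^{-1}(x_0)$. Let $A$ be the union of the $\Lambda$-orbits of the chosen points. Then $|A|\le\kappa$.

Let $\mathcal F\subseteq 2^E$ consist of the closed sets $C$ such that

* (i) $C\subseteq\overline A$;
* (ii) $C$ lies in a single fibre of $p$;
* (iii) $C$ meets $\lambda D_i$ for all $\lambda\in\Lambda$ and $i<\kappa$.

The family $\mathcal F$ is $\Lambda$-invariant, and it contains $\overline A\cap p^{-1}(x_0)$. It is closed because each condition fails on an open set. Indeed, (i) fails exactly on $\operatorname{Hit}(E\setminus\overline A)$. Condition (ii) fails exactly on the union of the sets $\operatorname{Hit}(p^{-1}V)\cap\operatorname{Hit}(p^{-1}V')$, over disjoint open $V,V'\subseteq X$. Condition (iii) fails exactly on the union of the sets $\operatorname{Miss}(\lambda D_i)$.

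Choose a minimal family $\mathcal Y'\subseteq\mathcal F$ for the action of $\Lambda$. Its members are compact by (ii) and non-empty by (iii).

The set $Z'=\bigcup\mathcal Y'\subseteq\overline A$ is $\Lambda$-invariant and meets each $D_i$. Since $F_i\subseteq\Lambda$, it meets each $\overline{G_i}$. If $Z'$ were compact, a compact neighbourhood of it would meet every $G_i$. So $Z'$ is not compact.

Lemma 2.1, applied to $\mathcal Y'$, now gives a non-compact $\Lambda$-bundle with a proper map onto the closed subset $Z'$ of $\overline A$. ∎

**Proof of the first assertion of Theorem A.** We may assume $\mathcal Y\neq\{\emptyset\}$. The union is closed by Lemma 2.1, and compact spaces satisfy (L).

Suppose that $\bigcup\mathcal Y$ satisfies (L) but is not compact. By Lemma 2.1 there is a non-compact $\Gamma$-bundle whose total space satisfies (L). Among all non-compact bundles $E\to X$ for subgroups of $\Gamma$ such that $E$ satisfies (L), choose one with $\pi(E)$ least.

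Take $A$ and $E'$ from Lemma 3.2. The space $E'$ maps properly to $E$, so it satisfies (L). By Lemma 3.1 for $E'$ and condition (L) for $E$,
$$\pi(E')<\ell(E')\le\ell(\overline A)\le\pi(E).$$
This contradicts the choice of $E$. ∎

Since (L) passes to closed subspaces, it remains to verify it for the five listed classes.

**Proof of (L) in cases 1–5.** Let $A\subseteq M$ be infinite and put $C=\overline A$.

1. Meta-Lindelöf means that every open cover has a point-countable open refinement. So $M$ has a point-countable cover by relatively compact open sets. Each member that meets $C$ meets $A$, and there are at most $|A|$ such members.

2. First let $M$ be a subspace of a linearly ordered space, and take intervals in $C$. Each $x\in C$ has a convex, relatively compact, open neighbourhood in $C$, and this contains a point of $A$. So $C$ is covered by the sets
$$S_a^+=\{x\ge a:[a,x]\text{ is compact}\},\qquad S_a^-=\{x\le a:[x,a]\text{ is compact}\}\qquad(a\in A).$$
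If $x<y<z$ lie in $S_a^+$, then $(x,z)$ contains some $b\in A$, and $x$ lies in the compact interval $[a,b]$. Thus compact intervals with endpoints in $A$ cover all but at most two points of $S_a^+$. The same holds for $S_a^-$, so $\ell(C)\le|A|$.

   For monotonically normal $M$, we use the known theorem that the hereditary Lindelöf number of a monotonically normal space equals its cellularity (see [5]). It applies to the subspace $C$, whose cellularity is at most $|A|$.

3. The closure of each coordinate projection of $A$ has weight at most $|A|$. Hence so does $C$.

4. If $A$ is countable, it lies in one of the given closed $\sigma$-compact sets. Otherwise $\ell(C)\le\ell(M)\le\aleph_1\le|A|$.

5. In a finite product, $C$ lies in the product of the closures of the projections of $A$. In a sum, $C$ is the union of the closures of the traces of $A$ on at most $|A|$ summands. The case of closed subspaces is clear. ∎

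## 4. Proof of Theorem B

### 4.1. The Cantor tree

Let $M=2^{<\omega}\cup2^\omega$ be the classical Cantor tree space. Finite words are isolated, and the basic neighbourhoods of $x\in2^\omega$ are the compact sets $\{x\}\cup\{x|n:n\ge m\}$. The space is locally compact and Hausdorff. It is not compact, since $2^\omega$ is closed and discrete in it.

Using binary digits, identify words of length $n$ with $\mathbb Z/2^n\mathbb Z$, and $2^\omega$ with the $2$-adic integers $\mathbb Z_2$. Adding $1$ commutes with truncation, so it defines a homeomorphism of $M$. This homeomorphism sends the compact set
$$Y_x=\{x\}\cup\{x|n:n\ge0\}$$
to $Y_{x+1}$.

The injection $x\mapsto Y_x$ is continuous from $\mathbb Z_2$, with its usual compact topology, to $2^M$. We check the two kinds of subbasic open sets.

* If $Y_x$ meets an open set $U$, then $x|n\in U$ for some $n$. So $Y_y$ meets $U$ whenever $y|n=x|n$.
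* If $Y_x$ misses a compact set $K$, cover $K$ by finitely many basic open sets that miss $Y_x$. Each of them has a shortest word $w$, and $Y_y$ meets it exactly when $w$ is a prefix of $y$. This is a clopen condition on $y$. So $Y_y$ misses $K$ for all $y$ near $x$.

Adding $1$ is minimal on $\mathbb Z_2$. Therefore $\{Y_x:x\in\mathbb Z_2\}$ is a minimal family of compact sets, and its union is the non-compact space $M$. This proves part 1. ∎

### 4.2. A criterion

Let $\Gamma$ act minimally on a Cantor set $X$, and let $\mathbb N=\{1,2,\dots\}$. Put
$$P=X\times(\mathbb N\cup\{\infty\}),\qquad P_0=X\times\mathbb N,\qquad X_\infty=X\times\{\infty\}.$$
Let $\Gamma$ act on the first coordinate. Write $\sigma$ for the compact product topology on $P$, and fix a metric inducing it.

Call a topology $\tau\supseteq\sigma$ on $P$ *admissible* if it is locally compact and $\Gamma$-invariant, it agrees with $\sigma$ on $P_0$, and $(x,n)\to(x,\infty)$ in $\tau$ for every $x\in X$.

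**Lemma 4.1.** *If $\tau$ is admissible, the convergent sequences $Y_x=\{x\}\times(\mathbb N\cup\{\infty\})$ form a minimal family in $2^{(P,\tau)}$. This family is isomorphic to $X$ and has union $P$.*

*Proof.* The map $x\mapsto Y_x$ is injective and equivariant, so it suffices to prove continuity. If $K$ is $\tau$-compact, its projection to $X$ is compact, so $\{x:Y_x\cap K=\emptyset\}$ is open. If a $\tau$-open set $U$ meets $Y_x$, it contains $(x,n)$ for some finite $n$. It then contains $(y,n)$ for all $y$ near $x$. ∎

Thus every non-compact admissible topology gives a counterexample.

### 4.3. Proof of part 2

Now let $\Gamma$ be countable and let its action on $X$ be free. We use an equivariant version of van Douwen's technique for refining a metric topology [4]. Write $\mathfrak c=2^{\aleph_0}$.

**The recursion.** We choose points $z_\alpha=(x_\alpha,\infty)$, for $\alpha<\mathfrak c$, in distinct orbits. At the same time we define topologies $\tau_\alpha$ on
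$$P_\alpha=P_0\cup\bigcup_{\beta<\alpha}\Gamma z_\beta .$$
We maintain the following conditions:

* $\tau_\alpha$ is $\Gamma$-invariant and refines the restriction of $\sigma$;
* each point has a countable base of compact open sets;
* $(P_\beta,\tau_\beta)$ is an open subspace of $(P_\alpha,\tau_\alpha)$ for $\beta<\alpha$.

Start with the product topology on $P_0$. At limit stages, take the topology generated by the earlier ones.

Given $\tau_\alpha$, choose $z_\alpha\in X_\infty\setminus P_\alpha$. This is possible because $|P_\alpha\cap X_\infty|<\mathfrak c$. Choose a sequence $(a_j)$ in $P_\alpha$ that $\sigma$-converges to $z_\alpha$ and has $((x_\alpha,n))_n$ as a subsequence. Choose compact open $\tau_\alpha$-neighbourhoods $C_j$ of $a_j$ of diameter less than $1/j$. For $\gamma\in\Gamma$, put
$$N_m(\gamma z_\alpha)=\{\gamma z_\alpha\}\cup\bigcup_{j\ge m}\gamma C_j .$$
This is well defined by freeness.

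These sets, together with $\tau_\alpha$, form a base for an invariant topology $\tau_{\alpha+1}$. It refines $\sigma$, because every $\sigma$-neighbourhood of $\gamma z_\alpha$ contains $\gamma C_j$ for all large $j$. Each $N_m(\gamma z_\alpha)$ is compact, because every neighbourhood of $\gamma z_\alpha$ contains all but finitely many of the compact sets $\gamma C_j$. So the conditions are preserved.

At odd stages, take $z_\alpha$ to be the first point of $X_\infty\setminus P_\alpha$ in a fixed well-ordering of $X_\infty$ of type $\mathfrak c$. This ensures that $P_{\mathfrak c}=P$.

The topology $\tau=\tau_{\mathfrak c}$ is admissible and first countable. It is separable because $P_0$ is dense. It is not compact because the sets $P_\alpha$, $\alpha<\mathfrak c$, form a strictly increasing open cover. By Lemma 4.1, $M=(P,\tau)$ gives a counterexample with $\mathcal Y\cong X$. We now specify the remaining choices.

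**(a) A Moore space.** Always take $a_j=(x_\alpha,j)$ and $C_j\subseteq X\times\{j\}$. Let $\mathcal G_m$ be the open cover consisting of the sets $N_m(z)$, for $z\in X_\infty$, and the open subsets of $P_0$ of diameter less than $1/m$.

The star of $z\in X_\infty$ in $\mathcal G_m$ is $N_m(z)$. For $m>n$, the star of $(x,n)$ lies in the ball of radius $1/m$ around it. So $(\mathcal G_m)$ is a development of the regular space $M$. That is, $M$ is a Moore space.

**(b) A collectionwise normal space.** Call a sequence $(A_k)_{k\in\mathbb N}$ of countable subsets of $P$ *large* if the $\sigma$-closed set
$$X_\infty\cap\bigcap_k\operatorname{cl}_\sigma A_k$$
is uncountable. In that case this set has cardinality $\mathfrak c$.

There are $\mathfrak c$ large sequences. Assign one to each even $\alpha<\mathfrak c$, so that each occurs cofinally often. If the sequence assigned to $\alpha$ satisfies $\bigcup_kA_k\subseteq P_\alpha$, choose $z_\alpha\notin P_\alpha$ in the displayed set, and choose $(a_j)$ to have infinitely many terms in each $A_k$. Otherwise make arbitrary choices.

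Since $\mathfrak c$ has uncountable cofinality, every countable set lies in some $P_\alpha$ with $\alpha<\mathfrak c$. Hence $\bigcap_k\operatorname{cl}_\tau A_k\ne\emptyset$ for every large sequence. This has the following consequence.

> $(*)$ If $(F_k)_{k\in\mathbb N}$ are $\tau$-closed sets with empty intersection, then $R=\bigcap_k\operatorname{cl}_\sigma F_k$ is countable.

Indeed, $R\subseteq X_\infty$, since the two topologies agree on the $\sigma$-open set $P_0$. If $R$ were uncountable, countable $\sigma$-dense subsets $A_k\subseteq F_k$ would form a large sequence. The $F_k$ would then have a common point.

Let $(O_k)$ be a countable open cover of $M$, and apply $(*)$ to $F_k=P\setminus O_k$. Each point outside $R$ has a $\sigma$-clopen neighbourhood inside some $O_k$, and $P$ has only countably many $\sigma$-clopen sets. Each of the countably many points of $R$ has a $\tau$-clopen neighbourhood inside some $O_k$. So the cover has a countable clopen refinement, and hence a refinement that is a clopen partition. This proves countable paracompactness. Applied to covers by two sets, it proves normality.

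Suppose that $D\subseteq M$ is uncountable, closed and discrete. In the topology $\sigma$, the set $D$ contains a copy of $\mathbb Q$. Split this copy into two disjoint dense subsets. They are $\tau$-closed, and they have the same $\sigma$-closure, which is perfect and hence uncountable. This contradicts $(*)$.

Consequently every discrete family of non-empty closed sets in $M$ is countable. In a normal space, every countable discrete family of closed sets can be separated by disjoint open sets. So $M$ is collectionwise normal. ∎

### 4.4. Proof of part 3

The construction is a variant of the Prüfer surface. Let $f$ be a Denjoy homeomorphism of $\mathbb T=\mathbb R/\mathbb Z$. It has no periodic points and has a minimal Cantor set $X\subseteq\mathbb T$. Put $Q=\mathbb T\times(0,\infty)$ and $F=f\times\mathrm{id}$.

**Charts.** Choose one point $x$ in each $f$-orbit in $X$. Since $X$ is nowhere dense, there is a continuous function $r:(0,\infty)\to(0,\frac12)$ such that $r(t)\to0$ as $t\to0$, and $x\pm r(1/n)\notin X$ for all $n$. Put
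$$D_x=\{(x+u,t)\in Q:|u|<r(t)\}.$$
By the choice of $r$, each set $D_x\cap(X\times\{1/n\})$ is compact. We can therefore choose a continuous function $c>0$ such that the homeomorphism
$$\varphi_x:D_x\to\mathbb R\times(0,\infty),\qquad \varphi_x(x+u,t)=\Big(\frac{c(t)\,u}{r(t)-|u|},\,t\Big),$$
maps $D_x\cap(X\times\{1/n\})$ into $[-\frac1n,\frac1n]\times\{\frac1n\}$ for every $n$.

For the other points of the orbit, put $D_{f^kx}=F^kD_x$ and $\varphi_{f^kx}=\varphi_x\circ F^{-k}$.

**The surface.** For each $x\in X$, glue a copy $\mathbb R^2_x$ of the plane to $Q$, identifying its open upper half-plane with $D_x$ by $\varphi_x$. The resulting space $S$ is connected and is covered by the open subspaces $Q$ and $\mathbb R_x^2$. The map $F$ extends to a homeomorphism of $S$ by the identity maps $\mathbb R^2_x\to\mathbb R^2_{fx}$.

Define $\rho:S\to\mathbb T\times[0,\infty)$ to be the identity on $Q$ and to send the closed lower half-plane of $\mathbb R^2_x$ to $(x,0)$. This map is equivariant. It is continuous on the planes of the orbit representatives because $r(t)\to0$, and hence it is continuous everywhere. Two distinct points with the same image lie in a common plane $\mathbb R_x^2$. So $S$ is Hausdorff, and it is a surface.

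**The minimal family.** Let $o_x$ be the origin of $\mathbb R^2_x$, and consider the invariant set
$$Z=\big(X\times\{1/n:n\in\mathbb N\}\big)\cup\{o_x:x\in X\}.$$
The set $Z\cap Q$ is closed in $Q$. Each $Z\cap\mathbb R^2_x$ is compact, since it consists of $o_x$ and a sequence of compact sets shrinking to $o_x$. Thus $Z$ is closed in $S$, and so it is locally compact. It is not compact, because $\{o_x:x\in X\}$ is closed and discrete.

We have $(x,1/n)\to o_x$ for every $x\in X$. Hence $\rho$ identifies $Z$ with $P$ carrying an admissible topology, where $1/n$ corresponds to $n$ and $0$ to $\infty$. Since $Z$ is closed, the inclusion $2^Z\to2^S$ is continuous. Lemma 4.1 therefore gives a minimal family of compact subsets of $S$ whose union is the closed non-compact set $Z$. ∎

## 5. Proof of Theorem C

**Part 1.** Under the continuum hypothesis, the Cantor tree has cardinality $\aleph_1$, so §4.1 gives the required example.

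Now suppose that there is a counterexample with $\ell(M)\le\aleph_1$. We prove that $\mathfrak d\le\aleph_1$. By Lemma 2.1 there is a non-compact bundle $p:E\to X$ with $\ell(E)\le\aleph_1$.

Call a sequence of non-empty open sets *divergent* if each compact set meets only finitely many of its terms. By Lemma 3.1 with $\kappa=\aleph_1$, there is a countable downward directed family of non-empty open sets such that no compact set meets all of them. A decreasing coinitial sequence $(G_n)$ in this family is divergent.

Let $W\subseteq X$ be non-empty and open. Finitely many translates of $p^{-1}(W)$ cover $E$, so one of them meets $G_n$ for infinitely many $n$. After translating back and shrinking, we obtain a divergent sequence of relatively compact open subsets of $p^{-1}(W)$.

We can therefore choose non-empty relatively compact open sets $U_s$, for $s\in\omega^{<\omega}$, such that for every $s$ the sequence $(U_{s^\frown n})_n$ is divergent and $p(U_{s^\frown n})\subseteq p(U_s)$.

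Choose relatively compact open sets $(O_\alpha)_{\alpha<\omega_1}$ such that each compact set lies in one of them. The trees
$$T_\alpha=\{s: U_t\cap O_\alpha\ne\emptyset\text{ for every initial segment }t\subseteq s\}$$
are finitely branching. So their sets of infinite branches are compact subsets of $\omega^\omega$.

Given $h\in\omega^\omega$, compactness gives a point $x\in\bigcap_np(\overline{U_{h|n}})$. Some $O_\alpha$ contains the fibre $p^{-1}(x)$. This open set meets every $\overline{U_{h|n}}$, hence every $U_{h|n}$, so $h$ is a branch of $T_\alpha$. Thus $\aleph_1$ compact sets cover $\omega^\omega$.

Both the continuum hypothesis and $\mathfrak d>\aleph_1$ are consistent relative to ZFC, which gives the independence statement. ∎

**Part 2.** By Lemma 2.1, it suffices to show that $E$ is compact whenever $p:E\to X$ is a bundle with $X$ metrizable and locally connected.

Fix a countable base of $X$ consisting of connected open sets. For each $x\in X$, choose a relatively compact open set $U_x\supseteq p^{-1}(x)$. The compact set $p(\partial U_x)$ omits $x$, so it is disjoint from some basic neighbourhood $V_x$ of $x$. By the Baire category theorem, there is a basic set $V$ such that the closure of $D=\{x:V_x=V\}$ has non-empty interior $W$.

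Fix $y\in D$ and let $x\in D$. Neither $\partial U_x$ nor $\partial U_y$ meets $p^{-1}(V)$, so
$$V\cap p(U_x\setminus U_y)=V\cap p(U_x\setminus\overline{U_y})=V\cap p(\overline{U_x}\setminus U_y).$$
This set is both open and closed in the connected set $V$, and it omits $y$. It is therefore empty. It follows that $p^{-1}(x)\subseteq U_y$.

So the open set $p(E\setminus\overline{U_y})$ misses $D$, and hence it misses $W$. Thus $p^{-1}(W)\subseteq\overline{U_y}$, and $E$ is compact by Lemma 2.2. ∎

**Question.** Is there a counterexample in which $M$ is countably compact? I do not know. Lemma 3.1 shows that such a space would satisfy $\ell(M)\ge\aleph_2$.

## References

[1] D. K. Burke, *Covering properties*, in: Handbook of Set-Theoretic Topology, North-Holland, 1984, 347–422.

[2] P.-E. Caprace, G. Goffer, W. Lederle and T. Tsankov, *On compact uniformly recurrent subgroups*, arXiv:2210.16297.

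[3] T. Cohen, H. Glöckner, G. Goffer and W. Lederle, *Compact invariant random subgroups*, arXiv:2603.16022.

[4] E. K. van Douwen, *A technique for constructing honest locally compact submetrizable examples*, Topology Appl. 47 (1992), 179–201.

[5] P. M. Gartside, *Cardinal invariants of monotonically normal spaces*, Topology Appl. 77 (1997), 303–314.

[6] G. Hjorth and M. Molberg, *Free continuous actions on zero-dimensional spaces*, Topology Appl. 153 (2006), 1116–1131.

[7] K. Kunen, J. van Mill and C. F. Mills, *On nowhere dense closed P-sets*, Proc. Amer. Math. Soc. 78 (1980), 119–123.
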